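\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fn}{\mathfrak{n}}
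\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\hS}{\hat{S}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\hJ}{\hat{\mathcal{J}}}
\newcommand{\hk}{\hat{\kappa}}

\begin{document}

\title[Abelianisation for arbitrary sheets]{The singular Hitchin fibration, root data, and abelianisation for arbitrary sheets}
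\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hitchin fibration on $G$-Higgs bundles whose Higgs field takes values in a sheet $S$ of the Lie algebra. To every sheet of every reductive Lie algebra we attach a reductive group $H$, and we show that, once $S$ is normalised, the Hitchin map factors through the regular part of the Hitchin fibration for $H$. This factorisation is the abelianisation of the non-abelian fibration, apart from seven sheets in simple Lie algebras, for which no reductive group can have that property. We deduce an exact description of the abelianised fibres by cameral data. This extends results of Fr\"uh, who found such a group for $G=\GL_n$ and described the fibres up to isogeny for a class of non-singular Dixmier sheets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group. A regular $G$-Higgs bundle on a curve $\Sigma$ has commutative local automorphism groups, and for this reason the regular part of the Hitchin fibration \cite{Hit} can be described by equivariant torus bundles on cameral curves \cite{DG}, \cite{Ngo10}. The most singular fibres also have components on which the Higgs field is nowhere regular, and there the local automorphism groups are non-abelian.

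Fr\"uh \cite{Fru} studied these components when the centraliser of the Higgs field has constant dimension. The Higgs field then takes values in a \emph{sheet} $S$, that is, an irreducible component of a locus of constant centraliser dimension in $\fg$. We write $\mM(G;S)$ for the stack of such Higgs bundles. The main results of \cite{Fru} come in three levels of generality.
\begin{itemize}
\item If $S$ is non-singular, the Hitchin map on $\mM(G;S)$ factors through a base $\mA(G;S)$, and the non-empty fibres are stacks of torsors under smooth group schemes \cite[Theorems 5.16 and 5.20]{Fru}.
\item Suppose also that $S$ is \emph{Dixmier} (it contains semisimple elements) and of \emph{classical reduction type} (a condition which holds for classical groups). Then there is an intermediate abelianised fibration, whose generic fibres are described by cameral data up to isogeny \cite[Theorem 1.5]{Fru}.
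\item If $G=\GL_n$, the abelianised fibration is the regular part of the Hitchin fibration for a smaller group $\prod_a\GL_{l_a}$ \cite[Theorem 1.4 and Proposition 6.11]{Fru}.
\end{itemize}
In this paper we prove the last and strongest of these statements for arbitrary $G$ and $S$.

\subsection{The Hitchin fibration for a smaller group}

A sheet is determined by a Levi subgroup $L$ and a rigid nilpotent element $e_0\in\fl$. Its general element is conjugate to $z+e_0$, with $z$ in the centre $\fz$ of $\fl$. Choose a parabolic subgroup $P=LU$, and put $\fn=\Lie(U)$. The group $L_{e_0}U$ has an open orbit in the affine space $e_0+\fn$. Let $D$ be the largest diagonalisable quotient of $L_{e_0}$, and let $\Delta\subset X^*(D)$ be the set of weights of the basic relative invariants on $e_0+\fn$. We construct a reductive group $H$, in general disconnected, with maximal torus $D^\circ$ and simple roots $\Delta$.

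Write $\tM(G;S)$ for the stack of Higgs bundles with values in the normalisation $\tS$ of $S$. It equals $\mM(G;S)$ when $S$ is non-singular. In general the two stacks agree on the open locus where the Higgs field is generically conjugate to a general $z+e_0$ (Lemma \ref{Normlem}). This locus is the preimage of an open substack $\mA^\heartsuit(G;S)$ of the base $\mA(G;S)$.

We call $S$ \emph{perfect} if the centraliser of $e_0$ in $[\fl,\fl]$ is a perfect Lie algebra. All Dixmier sheets and all sheets in classical Lie algebras are perfect. The simple Lie algebras have exactly seven imperfect sheets in total (Section \ref{Rigidsbn}).

\begin{theorem}[Theorems \ref{Localthm} and \ref{Globalthm}]\label{IntroMainthm}
Let $S$ be any sheet in the Lie algebra of any connected reductive group $G$, and let the Higgs fields be twisted by a line bundle $\mL$ with a chosen square root.
\begin{itemize}
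\item[(i)] The Hitchin map on $\tM(G;S)$ factors as
\[
\tM(G;S)\xrightarrow{\ \Ab\ }\mM^{reg}(H)\xrightarrow{\ h_H\ }\mA(G;S)\longrightarrow\mA(G),
\]
where $\Ab$ is smooth and $h_H$ is the Hitchin map on regular $H$-Higgs bundles.
\item[(ii)] The map $h_S=h_H\circ\Ab$ has a section over a finite \'etale cover of a distinguished component of $\mA(G;S)$.
\item[(iii)] For any point $m$ with image $\tau\in\mA(G;S)$, there is a smooth surjective homomorphism $\mI_m\to\mJ_\tau$ of smooth group schemes on $\Sigma$ which identifies $\Ab:h_S^{-1}(\tau)\to h_H^{-1}(\tau)$ with the induced map on stacks of torsors.
\item[(iv)] Let $\tau\in\mA^\heartsuit(G;S)$. If $S$ is perfect, $\mJ_\tau$ is the abelianisation of $\mI_m$. For any $S$, it is the largest separated quotient of $\mI_m$ with diagonalisable geometric generic fibre.
\end{itemize}
\end{theorem}

The square root is needed only for (ii), provided that $H$ is replaced by an extension $\bH$ of $\Gm$ by $H$. The distinction in (iv) cannot be removed. For an imperfect sheet the generic fibre of $\mI_m$ has a quotient $\mathbb G_a$, which the generic regular centraliser of a reductive group never has.

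For $G=\GL_n$ we recover the group of \cite{Fru}. For Dixmier sheets of $\Sp_n$ and $\SO_n$, the group $H^\circ$ is a product of symplectic and special orthogonal groups (Proposition \ref{Classicalprp}). The Levi subgroups of types $E_6$ and $D_4$ in $E_8$ give $H=G_2$ and $H=F_4$.

\subsection{Cameral data}

A point $\tau\in\mA^\heartsuit(G;S)$ defines a cameral curve $\hat\Sigma_\tau$, on which the relative Weyl group $W$ acts. Each ramification point $x$ has a stabiliser $W_x$, generated by reflections in roots of $H$. Let $Z_x\leq D$ be the common kernel of these roots.

\begin{theorem}[Theorems \ref{Cameralthm} and \ref{Surjthm}]\label{IntroCamthm}
For any sheet $S$ and any $\tau\in\mA^\heartsuit(G;S)$, the fibre $h_H^{-1}(\tau)$, if non-empty, is isomorphic to the stack of $W$-equivariant $D$-torsors $\mZ$ on $\hat\Sigma_\tau$ together with:
\begin{itemize}
\item[$(*)$] a $W$-invariant choice of a $Z_x$-orbit in $(\mZ_x)^{W_x}$ for each ramification point $x$.
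\end{itemize}
If $S$ is Dixmier, then $h_S$ and $\Ab$ are both surjective over $\mA^\heartsuit(G;S)$.
\end{theorem}

This replaces the isogeny of \cite[Theorem 1.5]{Fru} by an isomorphism, through a root condition of the kind predicted in \cite[Remark 4.19]{Fru}. It also addresses the surjectivity of $\Ab$, left open in \cite[Remark 5.35]{Fru}. We show that surjectivity can fail outside $\mA^\heartsuit(G;S)$ (Example \ref{Spinexm}). As in \cite{Fru}, we do not describe Higgs bundles whose centraliser dimension jumps.

\subsection{Methods and related work}

The $S$-Chevalley base and the cameral homomorphism were introduced in \cite{Fru}, within the framework of Morrissey and Ng\^o \cite{Ngo25}. We rebuild them on the normalisation of an arbitrary sheet. Related abelianisations for real groups appear in \cite{HM} and \cite{FPN}.

There are three further steps. First, we observe that the differential of the cameral homomorphism is the transpose of the differential of a Katsylo section. Its smoothness then follows, without case analysis, from the theory of Poisson deformations of Namikawa \cite{Nam10}, \cite{Nam11} and Losev \cite{Los}. Secondly, we determine its image by deforming relative invariants along hyperplanes in $\fz$. The principle that exceptional divisors on symplectic varieties behave like roots is taken from Namikawa \cite{Nam10} and Markman \cite{Mar}, and Knop \cite{Kno} described a different commutative group scheme by a root system in a similar way. Finally, we use the reductive centraliser of a nilpotent element to construct $H$ and to match the two gerbes.

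\subsection{Structure of the paper}

Section \ref{Sheetsscn} collects the known results that we use. Sections \ref{Quotientscn} and \ref{Abscn} contain the local theory, ending with the construction of $H$. The theorems on Higgs bundles are proved in Section \ref{Hitchinscn}, and Section \ref{Examplesscn} gives examples.

\subsection{Notational conventions}

We work over $\C$. Lie algebras are denoted by gothic letters, stabilisers by subscripts and fixed loci by superscripts. We fix a non-degenerate invariant symmetric form $(\cdot,\cdot)$ on $\fg$. The group $\bG=G\times\Gm$ acts on $\fg$ by conjugation and scaling. For a scheme over $\fz$, a subscript also denotes a fibre or a base change. The curve $\Sigma$ is smooth, projective and connected of genus $g>1$, with canonical bundle $K$, and $\B_\Sigma\mathcal G$ is the stack of torsors under a group scheme $\mathcal G$ on $\Sigma$.

\section{Sheets and their deformations}\label{Sheetsscn}

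We recall the Grothendieck-Springer theory of a sheet, the centralisers of rigid nilpotent elements, and the associated Poisson deformations. Throughout, $S$ is an arbitrary sheet.

\subsection{The Grothendieck-Springer cover}\label{GSsbn}

Let $(L,\OO)$ be decomposition data for $S$, so that $\OO$ is a rigid nilpotent orbit in $\fl$. Fix $e_0\in\OO$ and $P=LU$, and put
\[
Q=L_{e_0}U,\qquad V=\fz+e_0+\fn,\qquad Y=G\times^QV=G\times^P(\fz+\OO+\fn).
\]
Let $\mu:Y\to\fg$ be the action map, let $\pi:Y\to\fz$ be the projection, and put $\hS=\mu^{-1}(S)$. The group $\bG$ acts on $Y$ and both maps are equivariant.

\begin{proposition}[\cite{LS}, \cite{BK}, \cite{Bor}; see {\cite[Section 8.2]{Fru}}]\label{GSprp}
For each $z\in\fz$, the set $V_z\cap S$ is a single $Q$-orbit, open in $V_z=z+e_0+\fn$, and its elements have semisimple part conjugate to $z$. The preimage of $S$ under the proper map $G\times^P(\fz+\overline\OO+\fn)\to\overline S$ is $\hS$, and $\mu:\hS\to S$ is finite and surjective.
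\end{proposition}

Thus $\pi:\hS\to\fz$ is smooth, and each fibre $\hS_z$ is one $G$-orbit, which covers an orbit in $S$.

Put $\fz^{rs}=\{z\in\fz\mid G_z=L\}$, and let $S^{rs}=\Ad(G)(\fz^{rs}+e_0)$. This is open in $S$, with preimage $\pi^{-1}(\fz^{rs})\cong G/L_{e_0}\times\fz^{rs}$. The finite group $W=N_G(L)_{e_0}/L_{e_0}$ acts faithfully on $\fz$, and freely on this preimage by
\begin{equation}\label{Wactioneqn}
n\cdot(gL_{e_0},z)=(gn^{-1}L_{e_0},\Ad_nz).
\end{equation}
By uniqueness of the Jordan decomposition, its orbits are the fibres of $\mu$. Hence $\C(\hS)/\C(S)$ is a Galois extension with group $W$. As $\hS$ is normal and finite over $S$, the action extends to $\hS$, and $\hS/W$ is the normalisation $\tS$ of $S$. This action commutes with the connected group $\bG$, and $\pi$ is $W$-equivariant.

\subsection{Rigid orbits}\label{Rigidsbn}

\begin{theorem}[\cite{Yak}, \cite{dG}; see \cite{Pre}]\label{Rigidthm}
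If $x$ is a rigid nilpotent element of a simple Lie algebra $\mathfrak s$, then $\mathfrak s_x$ is perfect, except for the orbits $\tilde A_1$ in $G_2$, $\tilde A_2+A_1$ in $F_4$, $(A_3+A_1)'$ in $E_7$, and $A_3+A_1$, $A_5+A_1$, $D_5(a_1)+A_2$ in $E_8$. For these six orbits, $\mathfrak s_x=\C x\oplus[\mathfrak s_x,\mathfrak s_x]$.
\end{theorem}

So the imperfect sheets of simple Lie algebras are these six orbits and the sheet of $E_8$ with decomposition data $(E_7,(A_3+A_1)')$.

Let $D$ be the diagonalisable group with $X^*(D)=X^*(L_{e_0})=X^*(Q)$. Conjugation gives an action of $W$ on $D$. For a Dixmier sheet, $e_0=0$ and $D=L/[L,L]$.

\begin{lemma}\label{Dlem}
We have $\Lie(D)=\fz$, and $\Lie(Q)\to\Lie(D)$ is the projection along $[\fl,\fl]+\fn$. If $S$ is perfect, $D$ is the abelianisation of $L_{e_0}$. Otherwise $L_{e_0}$ has a quotient $\mathbb G_a$.
\end{lemma}

\begin{proof}
By Theorem \ref{Rigidthm}, $[\fl,\fl]_{e_0}$ is spanned by commutators and nilpotent elements, so it maps to zero in $\Lie(D)$. The characters of $L$ show that $\fz$ injects. If $S$ is perfect, the identity component of the abelianisation of $L_{e_0}$ is the image of the torus $Z(L)^\circ$, so the abelianisation is diagonalisable.

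Otherwise, let $x$ be a component of $e_0$ lying in one of the six orbits. Theorem \ref{Rigidthm} gives an $L_{e_0}$-invariant character of $\fl_{e_0}$ taking the value $1$ on $x$. It has degree $2$ for the Jacobson-Morozov grading, so it vanishes on the reductive part of $\fl_{e_0}$. By the Levi decomposition of $L_{e_0}$, it integrates to a surjection onto $\mathbb G_a$.
\end{proof}

\subsection{Poisson deformations}

Let $X_L=\Spec\,\C[\OO]$ be the normalisation of $\overline\OO$, and put
\[
\bar Y=G\times^P(\fz\times X_L\times\fn),\qquad X_\fz=\Spec\,\C[\bar Y],\qquad X=\Spec\,\C[\hS_0].
\]
The variety $X_\fz$ is finite over $\overline S$, and contains $\hS$ as the preimage of $S$. The variety $X$ is finite over a nilpotent orbit closure. It therefore has finitely many $G$-orbits, all of even dimension, and $\hS_0$ is the open one. Since rigid orbits are birationally rigid, the following results apply.

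\begin{theorem}[{\cite{Nam10}, \cite{Nam11}, \cite[Theorem 9]{Nam19}, \cite[Sections 2.4, 4.3 and 4.4]{Los}}]\label{NLthm}
Suppose that $G$ is semisimple.
\begin{itemize}
\item[(i)] $X$ has symplectic, and hence rational, singularities. The map $\varpi:\bar Y_0\to X$ is a $\mathbb Q$-factorial terminalisation. In particular, the smooth locus of $\bar Y_0$ is symplectic and its complement has codimension at least $4$.
\item[(ii)] $X_\fz\to\fz$ is a graded Poisson deformation of $X$ with moment map $\mu$.
\item[(iii)] There is a finite reflection group $W_X\leq\GL(\fz)$ whose action lifts to $X_\fz$, by graded Poisson automorphisms which are trivial on $X$, such that $X_\fz/W_X\to\fz/W_X$ is universal. That is, any graded Poisson deformation of $X$ over a positively graded algebra $B$ is induced by a unique graded homomorphism $\C[\fz]^{W_X}\to B$.
\end{itemize}
\end{theorem}

Part (i) also holds for reductive $G$, as $\bar Y_0$ and $X$ depend only on $[G,G]$.

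\section{The adjoint quotient stack of a normalised sheet}\label{Quotientscn}

We describe $[\tS/G]$ as a gerbe, extending \cite[Section 3]{Fru} to singular sheets. The point needed later is that the Katsylo section is an immersion.

\subsection{The Katsylo section}

\begin{definition}
Let $W_S$ be the kernel of the action of $W$ on $\hS_0$. Put $F=W/W_S$, $\fc=\fz/W_S$ and $S'=\hS/W_S$, and let $p:\fz\to\fc$ be the quotient map.
\end{definition}

As $W$ commutes with $G$ and $\hS_0$ is homogeneous, $F$ acts freely on $\hS_0$.

Fix $\hat e\in\hS_0$ and an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e=\mu(\hat e)$. Let $\gamma$ be the cocharacter of $G$ defined by $h$, and let $\fS=e+\fg_f$ be the Slodowy slice. The \emph{Kazhdan subgroup} $\{(\gamma(t)^{-1},t^2)\}\leq\bG$ contracts $\fS$ to $e$. The slice is transverse to each orbit that it meets, so
\begin{equation}\label{Transverseeqn}
\fg=[\fg,x]\oplus\fg_f\qquad\text{for all }x\in S\cap\fS.
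\end{equation}
Transversality also shows that $S\cap\fS=\overline S\cap\fS$, which is closed. The next lemma lifts Katsylo's parametrisation \cite{Kat} of $S\cap\fS$; compare \cite[Lemma 4.1]{Los}.

\begin{lemma}\label{Sectionlem}
There is a unique section $\sigma:\fz\to\hS$ of $\pi$ with $\sigma(0)=\hat e$ and $\mu\sigma(\fz)\subseteq\fS$. It is $W_S$-equivariant, and $W_{\sigma(z)}=W_{S,z}$ for all $z$.
\end{lemma}

\begin{proof}
By \eqref{Transverseeqn}, $\mu^{-1}(\fS)\subseteq\hS$ is smooth and \'etale over $\fz$. It is also finite over $\fS$. Let $\fK$ be its connected component through $\hat e$. The Kazhdan action grades the domain $\C[\fK]$ in non-negative degrees, with $\C$ in degree $0$ and with vertex $\hat e$. The map $\pi:\fK\to\fz$ is graded and \'etale at the vertex, so it is an isomorphism by the graded Nakayama lemma. Its inverse is the only possible $\sigma$.

The group $W$ permutes the components of $\mu^{-1}(\fS)$. An element preserves $\fK$ exactly when it fixes $\hat e$, that is, when it lies in $W_S$. This gives the remaining statements.
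\end{proof}

\begin{lemma}\label{Descentlem}
Let $W'\leq W_S$ be generated by reflections. Then $\hS/W'$ is smooth over $\fz/W'$, the map $G\times\fz/W'\to\hS/W'$ induced by $\sigma$ is smooth and surjective, and $\hS\cong(\hS/W')\times_{\fz/W'}\fz$.
\end{lemma}

\begin{proof}
Let $z\in\fz$. Choose a smooth locally closed subvariety $T\subseteq G$ through $1$ whose tangent space is complementary to $\fg_{\sigma(z)}$. The action map $T\times\fz\to\hS$ is $W'$-equivariant and \'etale at $(1,z)$, and it preserves the stabiliser of this point in $W'$. Taking invariants in completed local rings, we see that $T\times\fz/W'\to\hS/W'$ is \'etale at the image of $(1,z)$.

After translating by $G$, this proves the first two statements, and shows that $\hS\to(\hS/W')\times_{\fz/W'}\fz$ is \'etale. This last map is bijective because $W'_z$ acts trivially on $\hS_z=G\sigma(z)$.
\end{proof}

Write $\sigma':\fc\to S'$ for the map induced by $\sigma$, and $\varepsilon:\fc\to\fS$ for the map induced by $\mu\sigma$. The first assertion below is contained in \cite[Proposition 4.7]{Los}. For classical groups, the second is contained in \cite{IH}.

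\begin{proposition}\label{Immersionprp}
The group $W_S$ is generated by reflections, and $\varepsilon$ is a closed embedding.
\end{proposition}

\begin{proof}
The centre of $\fg$ splits off as a factor of $\hS$, $\fz$ and $\fS$, so we may assume that $G$ is semisimple. For $w\in W_X$, the comoment maps $\mu^*$ and $w^*\mu^*$ are Lie algebra homomorphisms from $\fg$ to the degree one part of $\C[X_\fz]$. They agree on $X$, so their difference takes values in the Poisson-central subspace $\fz^*$. As $\fg=[\fg,\fg]$, they are equal. Thus $W_X$ acts on $\hS$ over $S$, and so $W_X\leq W_S$.

It suffices to show that the induced map $\varepsilon':\fz/W_X\to\fS$ is a closed embedding. Indeed, $\varepsilon'$ factors through $\fc$, so this forces $W_X=W_S$. By the graded Nakayama lemma, we need only show that $d\varepsilon'$ is injective at $0$. Suppose not. A weight vector in its kernel defines a graded surjection $\C[\fz]^{W_X}\to B=\C[t]/(t^2)$ such that $\varepsilon'$ is the constant map $e$ on $\Spec\,B$. Let $X_B$ be the corresponding deformation of $X$, and let $X_B^\circ$ be its open subscheme supported on $\hS_0$.

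By Lemma \ref{Descentlem}, $G\times\Spec\,B\to X_B^\circ$ is faithfully flat. Its composite with $\mu$ is $(g,b)\mapsto\Ad_g e$. Hence $\mu$ defines a Poisson map
\[
X_B^\circ\longrightarrow\Ad(G)e\times\Spec\,B.
\]
Both sides are flat over $B$, and modulo $t$ this is the covering $\hS_0\to\Ad(G)e$. So the map is \'etale. \'Etale covers lift uniquely over nilpotent thickenings, so there is a unique isomorphism $X_B^\circ\cong\hS_0\times\Spec\,B$ over the target which is the identity modulo $t$. It is graded by uniqueness, and Poisson because brackets lift uniquely along \'etale maps.

Since $\C[X]=\C[\hS_0]$, the five lemma gives $\C[X_B]=\Gamma(X_B^\circ,\mO)$. So $X_B$ is the trivial graded Poisson deformation. This contradicts the uniqueness in Theorem \ref{NLthm} (iii).
\end{proof}

\subsection{The quotient as a gerbe}

Let $\mI\leq G\times\fc$ be the stabiliser of the section $\sigma'$, and put $\mB=[\fc/F]$.

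\begin{proposition}\label{Gerbeprp}
The variety $\tS$ is smooth, and $\tS\to S$ is unramified. The group scheme $\mI$ is smooth, and $p^*\mI$ is the stabiliser of $\sigma$. The map $\pi$ induces a $\Gm$-equivariant gerbe $[\tS/G]\to\mB$, whose pullback to $\fc$ is $\B\mI$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Descentlem} with $W'=W_S$. The group scheme $\mI$ is the pullback of the smooth surjection $G\times\fc\to S'$ along $\sigma'$. So it is smooth, and $[S'/G]=\B\mI$. The description of $p^*\mI$ follows from $\hS\cong S'\times_\fc\fz$.

By Lemma \ref{Sectionlem}, all stabilisers of points of $\hS$ lie in $W_S$. So $S'\to\tS$ is an $F$-torsor, $\tS$ is smooth, and $[\tS/G]=[S'/G\times F]$. Finally, the tangent space to $S'$ at $\sigma'(c)$ is the sum of the orbit directions and $T_c\fc$. It injects into $\fg$ by \eqref{Transverseeqn} and Proposition \ref{Immersionprp}.
\end{proof}

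\begin{remark}
The fibres of $\mI$ are conjugate to the groups $Q_x=P_x$, for $x\in V\cap S$. If $S$ is non-singular, \cite[Proposition 8.14]{Fru} therefore shows that $\mI$, $F$ and $\mB$ are the smooth centraliser, the Katsylo group and the $S$-Chevalley base of \cite{Fru}.
\end{remark}

We also record the symmetries of the section. Let $\bA\leq G\times\Gm\times F$ be the group of triples $(g,t,w)$ which fix $\hat e$ and satisfy $\Ad_gh=h$. Let $N$ be the kernel of $\bA\to\Gm\times F$. For such a triple, $\Ad_ge=t^{-1}e$ and $\Ad_gf=tf$, so $(g,t)$ preserves $\fS$. The uniqueness in Lemma \ref{Sectionlem} gives
\begin{equation}\label{Aequiveqn}
(g,t,\dot w)\,\sigma(z)=\sigma(t\dot wz)
\end{equation}
for any lift $\dot w\in W$ of $w$. In particular, $N$ fixes $\sigma$ pointwise.

\begin{lemma}\label{Alem}
The map $\bA\to\Gm\times F$ is surjective, and $G_{\hat e}=N\ltimes R_u(G_e)$.
\end{lemma}

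\begin{proof}
We have $G_e=(G_e\cap G_h)\ltimes R_u(G_e)$, and the connected group $R_u(G_e)$ fixes each point of $\mu^{-1}(e)$. This gives the second statement. It also shows that $G_e\cap G_h$ is transitive on $\mu^{-1}(e)\cap\hS_0$, which contains $F\hat e$. So the image of $\bA$ contains $F$. The Kazhdan subgroup lies in $\bA$ and surjects onto $\Gm$.
\end{proof}

\section{Abelianisation and the group $H$}\label{Abscn}

We show that the cameral homomorphism is smooth for every sheet, and we compute its image in terms of a root system. We then construct $H$ and compare the two quotient stacks.

\subsection{The cameral homomorphism}

For $y=[g,x]\in\hS$ we have $G_y=gQ_xg^{-1}$. Let $\hk_y:G_y\to D$ send $u$ to the image of $g^{-1}ug$. These maps form a homomorphism from the stabiliser group scheme over $\hS$, which is smooth, to $D$. They satisfy
\begin{equation}\label{Kequiveqn}
\hk_{(g,t,w)y}(gug^{-1})=w\,\hk_y(u),\qquad(g,t,w)\in G\times\Gm\times W.
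\end{equation}
This is clear for $G$. It holds for $\Gm$ because a connected family of characters of a fixed group is constant. For $W$ it follows from \eqref{Wactioneqn} over $\fz^{rs}$, and then everywhere by density.

As in \cite[Section 4.2]{Fru}, let $\hJ$ be the group scheme over $\fc$ whose $T$-points are the $W_S$-equivariant maps $T\times_\fc\fz\to D$. It is the fixed locus of a finite group in a Weil restriction along the finite flat map $p$, so it is smooth and affine. By \eqref{Kequiveqn}, the maps $\hk_{\sigma(z)}$ define the \emph{cameral homomorphism}
\[
\kappa:\mI\longrightarrow\hJ.
\]
The group $\Gm\times F$ acts on $\hJ$ through its actions on $\fz$ and $D$, and $\bA$ acts on $\mI$ by conjugation. By \eqref{Aequiveqn} and \eqref{Kequiveqn}, $\kappa$ is $\bA$-equivariant.

If $\mathfrak a$ is the maximal ideal of the local ring of $p^{-1}(p(z))$ at $z$, the exponential map gives
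\begin{equation}\label{Jfibreeqn}
\hJ_{p(z)}\cong D^{W_{S,z}}\times(\mathfrak a\otimes\fz)^{W_{S,z}}.
\end{equation}
The first projection is evaluation at $z$, and the second factor is a vector group.

\begin{proposition}\label{Smoothprp}
The homomorphism $\kappa$ is smooth.
\end{proposition}

\begin{proof}
We first claim that, for $y\in\hS$, $\xi\in\fg_y$ and $v\in T_y\hS$,
\begin{equation}\label{Dualityeqn}
(d\hk_y(\xi),d\pi(v))=(\xi,d\mu(v)).
\end{equation}
We may take $y=[1,x]$. Both sides vanish if $v$ is tangent to the orbit, as $\xi$ centralises $x$. So we may take $v\in\fz+\fn$. Then the claim follows from Lemma \ref{Dlem}, since $\xi\in\Lie(P)$ is orthogonal to $\fn$ and $[\fl,\fl]+\fn$ is orthogonal to $\fz$.

The invariant form identifies $\Lie(\hJ)=(p_*\mO_\fz\otimes\fz)^{W_S}$ with $(p_*\Omega^1_\fz)^{W_S}$. By Solomon's theorem \cite{Sol} on invariant forms of reflection groups, this is $\Omega^1_\fc$. By \eqref{Dualityeqn}, $d\kappa$ sends a section $\xi$ of $\Lie(\mI)$ to the form $(\xi,d\varepsilon)$.

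Let $c\in\fc$. By \eqref{Transverseeqn}, the space $\Lie(\mI_c)=[\fg,\varepsilon(c)]^\perp$ is dual to $\fg_f$. So $d\kappa_c$ is the transpose of $d\varepsilon_c:T_c\fc\to\fg_f$, and it is surjective by Proposition \ref{Immersionprp}. As both group schemes are smooth, so is $\kappa$.
\end{proof}

\subsection{The root system}

For $z\in\fz$, let $D_z$ be the image of $\hk_{\sigma(z)}$, and let $\Lambda_z\leq X^*(D)$ be its annihilator. By \eqref{Kequiveqn}, $\Lambda_{wz}=w\Lambda_z$ for $w\in W$.

A \emph{relative invariant of weight $\lambda$} on $V_z$ is a function with $\phi(qv)=\lambda(q)\phi(v)$ for $q\in Q$. The group $Q$ permutes the irreducible hypersurfaces in $V_z\setminus S$. For each orbit, the reduced equation of the union is a relative invariant, which we call \emph{basic}. Part (i) below is standard for prehomogeneous spaces \cite[Section 4]{SK}.

\begin{lemma}\label{Latticelem}
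\begin{itemize}
\item[(i)] $\Lambda_z$ is a free abelian group, and the weights of the basic relative invariants on $V_z$ form a basis. Every polynomial relative invariant is a scalar times a monomial in the basic ones.
\item[(ii)] $D_z$ is an open subgroup of $D^{W_{S,z}}$. Hence the rank of $\Lambda_z$ is the codimension of $\fz^{W_{S,z}}$, and $\Lambda_z$ contains $(1-w)X^*(D)$ for all $w\in W_{S,z}$.
\end{itemize}
\end{lemma}

\begin{proof}
A character lies in $\Lambda_z$ exactly when it is the weight of a non-zero relative invariant on the open orbit. Such a function is unique up to a scalar and has no zeros. Its divisor on the affine space $V_z$ is $Q$-invariant and supported outside the orbit. This gives (i). Part (ii) follows from Proposition \ref{Smoothprp} and \eqref{Jfibreeqn}.
\end{proof}

For a reflection $s\in W_S$, put $\Lambda_s=\bigcap_{z\in\fz^s}\Lambda_z$. This group contains $(1-s)X^*(D)\neq0$, and it is contained in $\Lambda_z\cong\Z$ for general $z\in\fz^s$. So it is infinite cyclic.

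\begin{definition}
Let $\Phi$ be the set of generators of the groups $\Lambda_s$, as $s$ runs over the reflections in $W_S$. If $\alpha$ generates $\Lambda_s$, write $s=s_\alpha$ and define $\alpha^\vee\in X_*(D^\circ)$ by
\begin{equation}\label{Reflectioneqn}
s_\alpha\chi=\chi-\langle\chi,\alpha^\vee\rangle\alpha,\qquad\chi\in X^*(D).
\end{equation}
Let $\Delta$ be the set of weights of the basic relative invariants on $V_0=e_0+\fn$.
\end{definition}

The reflection $s$ preserves $\Lambda_s$ and acts by $-1$ on its non-zero subgroup $(1-s)X^*(D)$. So $\langle\alpha,\alpha^\vee\rangle=2$. The sets $\Phi$ and $\Phi^\vee$ are $W$-stable. As $\Z\Phi\leq\Lambda_0$ is torsion-free, $\Phi$ embeds in $X^*(D^\circ)$. We obtain a reduced root datum for the torus $D^\circ$, with Weyl group $W_S$.

\begin{proposition}\label{Baseprp}
The set $\Delta$ is a base of $\Phi$. In particular, $\Lambda_0=\Z\Phi$.
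\end{proposition}

We will show that each basic relative invariant on $V_0$ extends over a hyperplane in $\fz$, and we begin by bounding the obstruction. Let $Y^\circ$ be the smooth locus of $\bar Y$. It is smooth over $\fz$, and $Y^\circ\setminus Y$ has codimension at least $2$ in each fibre. A character $\lambda$ of $Q$ defines a $G$-equivariant line bundle on $Y$ whose invariant sections are the relative invariants of weight $\lambda$. It is induced from an $L$-equivariant line bundle on $\OO$, which extends uniquely to the smooth locus of $X_L$. We write $\mF_\lambda$ for the resulting line bundle on $Y^\circ$.

\begin{lemma}\label{H1lem}
If $\lambda\in\Delta$, then $\dim H^1(Y_0^\circ,\mF_\lambda)^G\leq1$.
\end{lemma}

\begin{proof}
The basic relative invariant of weight $\lambda$ gives an invariant section of $\mF_\lambda$ on $Y_0^\circ$. Its zero divisor is reduced, irreducible and disjoint from $\hS_0$.

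Let $X^1\subseteq X$ be the union of the orbits of codimension at most $2$, and put $Y^1=\varpi^{-1}(X^1)$. The singular locus of $\bar Y_0$ is $G$-stable of codimension at least $4$, so it does not meet $Y^1$. By \cite[Proposition 1.2]{Lus}, the preimage under $\varpi$ of an orbit of codimension $2k$ has codimension at least $k$. So $Y_0^\circ\setminus Y^1$ has codimension at least $2$, and $H^1(Y_0^\circ,\mF_\lambda)$ injects into $H^1(Y^1,\mF_\lambda)$.

The map $Y^1\to X^1$ is a resolution of rational singularities, so $R\varpi_*\mO_{Y^1}=\mO_{X^1}$. The affine variety $X$ is Cohen-Macaulay and $X\setminus X^1$ has codimension at least $4$. Hence $H^1(Y^1,\mO)=H^1(X^1,\mO)=0$. Let $E\subset Y^1$ be the zero divisor of our section. The sequence $0\to\mO\to\mF_\lambda\to\mF_\lambda|_E\to0$ shows that $H^1(Y^1,\mF_\lambda)$ injects into $H^1(E,\mF_\lambda)$.

The divisor $E$ maps onto a single orbit $G/G_x\subset X^1$ of codimension $2$. So $E=G\times^{G_x}C$ for a reduced projective curve $C$, whose components are permuted transitively by $G_x$. As $Y^1$ is symplectic, adjunction gives $\mF_\lambda|_C\cong\omega_C$. The fibres of $Y^1\to X^1$ have dimension at most one, so $H^1(C,\mO_C)$ is a quotient of the stalk of $R^1\varpi_*\mO_{Y^1}=0$.

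By Serre duality, $H^0(C,\mF_\lambda)=0$, and $H^1(C,\mF_\lambda)$ is a sum of lines indexed by the connected components of $C$. The Leray spectral sequence for $E\to G/G_x$ gives $H^1(E,\mF_\lambda)^G=H^1(C,\mF_\lambda)^{G_x}$. This has dimension at most one, since $G_x$ permutes the lines transitively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Baseprp}]
For $\lambda\in X^*(D)$, let $\fz(\lambda)$ be the set of $z$ for which $V_z$ has a non-zero polynomial relative invariant of weight $\lambda$. Identify $V$ with $\fz\times\fn$. A central cocharacter of $L$ with positive weights on $\fn$ confines these polynomials to a fixed finite-dimensional subspace of $\C[\fn]$. So there is a finite matrix $M$ over $\C[\fz]$ such that, for any $\C[\fz]$-algebra $R$, the relative invariants of weight $\lambda$ on $V_R$ form the kernel of $M\otimes R$. In particular, $\fz(\lambda)$ is closed.

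Let $\alpha\in\Phi$. For general $z\in\fz^{s_\alpha}$, the space $V_z$ has just one basic relative invariant, so $z$ lies in $\fz(\alpha)$ or $\fz(-\alpha)$. One of these closed sets therefore contains the whole hyperplane, and hence $0$. So $\alpha$ or $-\alpha$ is a non-negative integer combination of $\Delta$. As $\Delta$ is linearly independent, it remains to prove that $\Delta\subseteq\Phi$.

Fix $\lambda\in\Delta$, with basic relative invariant $\phi$. Let $R$ be the local ring of $\fz$ at $0$, with maximal ideal $\fm$. The kernel of $M(0)$ is the line spanned by $\phi$. Row and column operations over $R$ therefore reduce $M$ to the direct sum of an identity matrix and a single column. Let $I\subseteq\fm$ be the ideal generated by that column. Then $I$ defines $\fz(\lambda)$ near $0$, and $\phi$ lifts to a relative invariant over $R/J$, for $J\subseteq\fm$, if and only if $I\subseteq J$.

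We claim that $I$ is principal. Choose a lift of $\phi$ over $R/I$. It is an invariant section of $\mF_\lambda$ on $Y_{R/I}$. It extends to $Y^\circ_{R/I}$, because $Y\subseteq Y^\circ$ is locally the product of $\fz$ with an open embedding of smooth varieties whose complement has codimension at least $2$. By flatness, the obstruction to lifting this section over $R/\fm I$ is a class
\[
o\in H^1(Y_0^\circ,\mF_\lambda)^G\otimes I/\fm I.
\]
If $\dim I/\fm I\geq2$, then by Lemma \ref{H1lem} some non-zero linear form on $I/\fm I$ annihilates $o$. Its kernel defines an ideal $\fm I\subseteq J\subsetneq I$ such that the section lifts over $R/J$. As $G$ is reductive, the lift can be taken invariant. This contradicts the defining property of $I$, and proves the claim.

Thus $\fz(\lambda)$ has a component of codimension at most one. For $z\in\fz(\lambda)$ we have $0\neq\lambda\in\Lambda_z$, so $W_{S,z}\neq1$ by Lemma \ref{Latticelem}. The component must therefore be a reflecting hyperplane $\fz^{s_\alpha}$, and $\lambda\in\Lambda_{s_\alpha}=\Z\alpha$. As $\alpha\in\Lambda_0$ and $\lambda$ belongs to a basis of $\Lambda_0$, we get $\lambda=\pm\alpha$.
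\end{proof}

\subsection{The cameral group}

For $z\in\fz$, let $\Phi_z$ be the set of roots vanishing at $z$, and put
\[
Z_z=\bigcap_{\alpha\in\Phi_z}\ker\alpha\leq D,\qquad Z=Z_0.
\]
By \eqref{Reflectioneqn}, $Z_z$ is an open subgroup of $D^{W_{S,z}}$. By Proposition \ref{Baseprp}, $Z=D_0$.

\begin{definition}
The \emph{cameral group} $\mJ\leq\hJ$ consists of the maps $j:T\times_\fc\fz\to D$ such that $\alpha\circ j=1$ on $T\times_\fc\fz^{s_\alpha}$ for all $\alpha\in\Phi$.
\end{definition}

Equivariance already forces $(\alpha\circ j)^2=1$ on this locus, so $\mJ$ is open in $\hJ$. Its fibre over $p(z)$ is the preimage of $Z_z$ in \eqref{Jfibreeqn}.

The group $N$ fixes $\sigma$ pointwise, so the maps $\hk_{\sigma(z)}|_N$ form a connected family of homomorphisms $N\to D$. They are therefore all equal to a single homomorphism $\nu$. By Lemma \ref{Alem}, $\nu(N)=D_0=Z$.

\begin{theorem}\label{Imagethm}
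The image of $\kappa$ is $\mJ$. Equivalently, $D_z=Z_z$ for all $z\in\fz$.
\end{theorem}

\begin{proof}
The two statements are equivalent by \eqref{Jfibreeqn}, as $\kappa$ is smooth. The definition of $\Phi$ gives $D_z\leq Z_z$, and this subgroup is open by Lemma \ref{Latticelem}. It contains $\nu(N)=Z$. As $\Phi_z$ is a parabolic subsystem of $\Phi$, the group $X^*(Z_z/Z)=\Z\Phi/\Z\Phi_z$ is torsion-free. So $Z_z/Z$ is connected, and $D_z=Z_z$.
\end{proof}

\begin{proposition}\label{Universalprp}
Let $T\to\fc$ be a map from an integral scheme whose generic point lands in $p(\fz^{rs})$, and let $\psi:\mI_T\to\mathcal C$ be a homomorphism to a separated group scheme over $T$. Suppose either that the geometric generic fibre of $\mathcal C$ is diagonalisable, or that it is commutative and $S$ is perfect. Then $\psi$ factors uniquely through $\kappa:\mI_T\to\mJ_T$.
\end{proposition}

\begin{proof}
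Over a geometric point of $p(\fz^{rs})$, the map $\kappa$ is $L_{e_0}\to D$. By Lemma \ref{Dlem}, $\psi$ is trivial on the generic fibre of $(\ker\kappa)_T$. This kernel is flat over $T$ and $\mathcal C$ is separated, so $\psi$ is trivial on the whole kernel. As $\kappa$ is smooth and surjective onto $\mJ$, the homomorphism $\psi$ descends.
\end{proof}

\subsection{The abelianised quotient stack}\label{Hsbn}

Let $H^\circ$ be the pinned connected reductive group with maximal torus $D^\circ$, roots $\Phi$, coroots $\Phi^\vee$ and base $\Delta$. Let $\fh$ be its Lie algebra, so that $\fh/\!/H^\circ=\fc$. As $D/Z$ is a torus, we have $D=D^\circ Z$, and $D^\circ\cap Z$ is the centre of $H^\circ$. Put
\[
H_1=(H^\circ\times Z)/(D^\circ\cap Z).
\]
This group contains $D$ and has centre $Z$. For a Dixmier sheet, $H_1=H^\circ$.

The stabiliser of $\Delta$ in $W$ maps isomorphically onto $F$. Through it, $F$ acts on $D$, and on $H_1$ by pinned automorphisms. Let $\check\rho$ be half the sum of the positive coroots. We let $a=(g,t,w)\in\bA$ act on $H_1$ by
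\[
\theta_a=\Ad(\check\rho(t))^{-1}\circ w.
\]
Then $N$ acts trivially, and $\nu:N\to Z$ is $\bA$-equivariant by \eqref{Kequiveqn}. So the subgroup below is normal.

\begin{definition}
Put
\[
\bH=(H_1\rtimes\bA)\big/\{(\nu(n)^{-1},n)\mid n\in N\}.
\]
By Lemma \ref{Alem}, this is an extension of $\Gm\times F$ by $H_1$. Let $\delta:\bH\to\Gm$ be the projection, and put $H=\ker\delta$. We let $u\in\bH$ act on $\fh$ by $\delta(u)\Ad_u$.
\end{definition}

Thus $H$ is reductive with identity component $H^\circ$, and $H/H_1=F$. The Chevalley map of $\fh$ induces a map $[\fh^{reg}/\bH]\to\mB/\Gm$.

\begin{theorem}\label{Localthm}
For every sheet $S$, there is a morphism
\[
\mathrm{ab}:[\tS/\bG]\longrightarrow[\fh^{reg}/\bH]
\]
over $\mB/\Gm$ which is a gerbe, and whose pullback to $\fc$ is $\B\kappa:\B\mI\to\B\mJ$. It identifies $[\fh^{reg}/\bH]$ with the rigidification of $[\tS/\bG]$ by $\ker\kappa$, in the sense of \cite[Appendix A]{AOV}.
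\end{theorem}

\begin{proof}
Let $k:\fc\to\fh^{reg}$ be the Kostant section defined by the pinning \cite{Kos}. The action of $a=(g,t,w)$ on $\fh$ fixes the principal nilpotent element and preserves the Kostant slice. So $a\cdot k(c)=k(twc)$.

The theorem of Donagi and Gaitsgory (\cite[Theorem 11.6]{DG}, \cite[Proposition 2.4.7]{Ngo10}) identifies the centraliser of $k$ in $H^\circ$ with the subgroup of $D^\circ$-valued maps in $\mJ$. The isomorphism is obtained by projecting the centraliser of a regular element of a Borel subalgebra to the Cartan quotient of the Borel subgroup.

By \eqref{Reflectioneqn}, $W_S$ acts trivially on $\pi_0(D)$. So any section of $\mJ$ is locally the product of a $D^\circ$-valued section and a constant in $Z$. Hence the centraliser of $k$ in $H_1$ is $\mJ$, with $Z$ embedded as the constant maps. The isomorphism is canonical, so it is compatible with scaling and with automorphisms of $H_1$. Conjugation by $\bA$ on this centraliser is therefore the natural action of $\Gm\times F$ on $\mJ$.

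The sections $\sigma'$ and $k$ give smooth atlases, with source $\fc$, of the stacks $[\tS/\bG]=[S'/\bG\times F]$ and $[\fh^{reg}/\bH]$. Let $\mR$ and $\mR_H$ be the corresponding groupoids. Thus $\mR$ consists of the pairs $(u,c)\in(\bG\times F)\times\fc$ with $u\sigma'(c)=\sigma'(uc)$, and $\mR_H$ is defined similarly using $\bH$ and $k$. The group $\bA$ preserves both sections and surjects onto $\Gm\times F$ with kernel $N$. So multiplication gives isomorphisms
\[
\bA\times^N\mI\cong\mR,\qquad\bA\times^N\mJ\cong\mR_H,
\]
where $N$ maps to $\mJ$ through $\nu$. In both cases, composition is given by
\[
(a,u)(a',u')=(aa',(a'^{-1}ua')u').
\]
The homomorphism $\kappa$ is $\bA$-equivariant and restricts to $\nu$ on $N$. So $\mathrm{id}\times\kappa$ defines a morphism of groupoids $\mR\to\mR_H$ over $\Gm\times F\times\fc$. It is the identity on objects. On arrows it is a torsor under the smooth group scheme $\ker\kappa$, by Proposition \ref{Smoothprp} and Theorem \ref{Imagethm}. The induced morphism of stacks therefore has the stated properties.
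\end{proof}

In particular, $[\fh^{reg}/H]$ is the stack $[S/G]^{ab}$ of \cite[Definition 4.23]{Fru} whenever the latter is defined. The extension $\bH$ becomes a direct product after taking a square root.

\begin{lemma}\label{Splitlem}
There is a central cocharacter $\zeta:\Gm\to\bH$ with $\delta(\zeta(t))=t^2$.
\end{lemma}

\begin{proof}
Take $\zeta(t)=(2\check\rho)(t)\cdot a_t$, where $a_t=(\gamma(t)^{-1},t^2,1)$. It centralises $H_1$ by the definition of $\theta$. It centralises $\bA$ because $a_t$ is central in $\bA$ and each $\theta_a$ fixes $2\check\rho$.
\end{proof}

\section{The Hitchin fibrations}\label{Hitchinscn}

We now pass from quotient stacks to Higgs bundles, and prove Theorems \ref{IntroMainthm} and \ref{IntroCamthm}.

\subsection{The factorisation of the Hitchin map}

Fix a line bundle $\mL$ on $\Sigma$. For a stack $\mathcal X$ over $\B\Gm$, let $\Maps_\mL(\Sigma,\mathcal X)$ be the stack of lifts to $\mathcal X$ of the map defined by $\mL$. Put
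\begin{align*}
\mM(G;S)&=\Maps_\mL(\Sigma,[S/\bG]),&\tM(G;S)&=\Maps_\mL(\Sigma,[\tS/\bG]),\\
\mM^{reg}(\bH)&=\Maps_\mL(\Sigma,[\fh^{reg}/\bH]),&\mA(G;S)&=\Maps_\mL(\Sigma,\mB/\Gm).
\end{align*}
These are algebraic stacks, locally of finite type \cite[Theorem 1.2]{HR}. We write $h_S:\tM(G;S)\to\mA(G;S)$ and $h_H:\mM^{reg}(\bH)\to\mA(G;S)$ for the natural maps.

A point $\tau$ of $\mA(G;S)$ is an $F$-torsor $\Sigma'\to\Sigma$ with an equivariant map to $\fc_\mL=(\fz\otimes\mL)/W_S$ over $\Sigma$. Thus $h_H$ records the induced $H/H_1$-torsor and the invariants of the Higgs field; it is the Hitchin map for the possibly disconnected group $H$. The points with trivial $F$-torsor form the component $[H^0(\Sigma,\fc_\mL)/F]$. The inclusion $\fz\subseteq\fg$ gives a map from $\mA(G;S)$ to the usual Hitchin base $\mA(G)$.

Let $\mA^\heartsuit(G;S)$ be the open substack on which $\tau$ sends the generic point of $\Sigma$ into the image of $\fz^{rs}$.

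\begin{lemma}\label{Normlem}
The map $\tM(G;S)\to\mM(G;S)$ identifies $h_S^{-1}(\mA^\heartsuit(G;S))$ with the open substack of Higgs bundles which take values in $S^{rs}$ at the generic point of $\Sigma$.
\end{lemma}

\begin{proof}
It suffices to prove that the map is an equivalence on points with values in a local Artinian $\C$-algebra $B$. Take a map $\Sigma_B\to[S/\bG]$ which generically lands in $S^{rs}$, and pull back $\tS\to S$. By Proposition \ref{Gerbeprp}, we obtain a finite unramified map to $\Sigma_B$. It is an isomorphism over a dense open set, since $\tS\to S$ is bijective over $S^{rs}$.

Over a completed local ring of $\Sigma_B$, a finite unramified scheme is a disjoint union of closed subschemes. Exactly one of them meets the generic point. That one is the whole spectrum, because $\Sigma_B$ has no embedded points. So there is a unique section, and hence a unique lift to $[\tS/\bG]$.
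\end{proof}

For a point $m$ of $\tM(G;S)$ over $\tau$, let $\mI_m$ be the pullback along $m$ of the relative inertia of $[\tS/\bG]\to\mB/\Gm$. It is \'etale locally a pullback of $\mI$. The group scheme $\mJ$ descends to $\mB/\Gm$, and we write $\mJ_\tau$ for its pullback along $\tau$.

\begin{theorem}\label{Globalthm}
Let $S$ be any sheet and $\mL$ any line bundle.
\begin{itemize}
\item[(i)] There is a smooth morphism $\Ab:\tM(G;S)\to\mM^{reg}(\bH)$ with $h_S=h_H\circ\Ab$. The composite of $h_S$ with $\mA(G;S)\to\mA(G)$ is the usual Hitchin map.
\item[(ii)] A square root of $\mL$ identifies $\mM^{reg}(\bH)$ with the stack $\mM^{reg}(H)$ of regular $\mL$-twisted $H$-Higgs bundles. It also determines a lift of $H^0(\Sigma,\fc_\mL)\to\mA(G;S)$ to $\tM(G;S)$.
\item[(iii)] A point $m$ over $\tau$ identifies $\Ab:h_S^{-1}(\tau)\to h_H^{-1}(\tau)$ with the map $\B_\Sigma\mI_m\to\B_\Sigma\mJ_\tau$ induced by the smooth surjection $\kappa:\mI_m\to\mJ_\tau$.
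\item[(iv)] If $\tau\in\mA^\heartsuit(G;S)$, then $\mI_m\to\mJ_\tau$ is universal for homomorphisms to separated group schemes with diagonalisable geometric generic fibre. It is universal for homomorphisms to separated commutative group schemes if and only if $S$ is perfect.
\end{itemize}
\end{theorem}

\begin{proof}
Define $\Ab$ by composition with $\mathrm{ab}$. As $\mathrm{ab}$ is a gerbe with smooth inertia, the obstructions to infinitesimal lifting along $\Ab$ lie in $H^2(\Sigma,\Lie(\ker\kappa))=0$. So $\Ab$ is smooth. The compatibility with the usual Hitchin map holds because elements of $V_z$ have semisimple part conjugate to $z$. This proves (i).

By Lemma \ref{Splitlem}, the pullback of $\delta:\bH\to\Gm$ along the squaring map is $H\times\Gm$, and the second factor acts on $\fh$ by $t^2$. This gives the first claim of (ii). The section $\sigma'$ is equivariant for the Kazhdan subgroup, by \eqref{Aequiveqn}. Twisting it by $\mL^{1/2}$ gives the required lift.

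For (iii), the fibres are the stacks of sections of two gerbes on $\Sigma$, which are neutralised by $m$ and $\Ab(m)$. So (iii) follows from Theorem \ref{Localthm}. The universal properties in (iv) follow from Proposition \ref{Universalprp} by \'etale descent.

Suppose finally that $S$ is imperfect. By Lemma \ref{Dlem}, the generic fibre of $\mI_m$ has a non-zero homomorphism to $\mathbb G_a$. Clearing denominators gives a non-zero homomorphism from $\mI_m$ to a line bundle. It cannot factor through $\mJ_\tau$, whose geometric generic fibre is $D$.
\end{proof}

The fibres of $h_S$ are always full-dimensional in the usual Hitchin fibres. This was shown for generic fibres and $G=\GL_n$ in \cite[Corollary 6.10]{Fru}.

\begin{proposition}
Let $\mL=K$. Every non-empty fibre of $h_S$ is smooth of pure dimension $(g-1)\dim G$. The image of each of its connected components is dense in an irreducible component of the corresponding Hitchin fibre for $G$.
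\end{proposition}

\begin{proof}
The stack $\B_\Sigma\mI_m$ is smooth, of dimension $-\chi(\Lie(\mI_m))$ at $m$. If $m$ has underlying Higgs bundle $(\mE,\varphi)$, then $\Lie(\mI_m)$ is the subbundle $\ker(\ad\,\varphi)$ of $\ad(\mE)$, of rank $d$ say. The quotient bundle carries the non-degenerate $K$-valued form $(\varphi,[\cdot,\cdot])$, so it has degree $(\dim G-d)(g-1)$. As $\ad(\mE)$ has degree $0$, Riemann-Roch gives the dimension.

The map from $h_S^{-1}(\tau)$ to the Hitchin fibre is representable and unramified, by Proposition \ref{Gerbeprp} and because $\mB$ is a Deligne-Mumford stack. Every Hitchin fibre has dimension at most $(g-1)\dim G$ \cite[Sections 2.2 and 2.10]{BD}, \cite{Gin}. The last statement follows.
\end{proof}

\subsection{Cameral data}

Let $\tau\in\mA^\heartsuit(G;S)$, with $F$-torsor $\Sigma'$. Its \emph{cameral curve} is
\[
\hat\Sigma_\tau=\Sigma'\times_{\fc_\mL}(\fz\otimes\mL),
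\]
with the diagonal action of $W$. A point $x\in\hat\Sigma_\tau$ determines $z\in\fz$ up to scaling, and its stabiliser is $W_x=W_{S,z}$. We put $Z_x=Z_z$. The set $R$ of points with $W_x\neq1$ is finite. By construction, $\mJ_\tau$ is the sheaf of $W$-equivariant maps from $\hat\Sigma_\tau$ to $D$ whose value at each $x\in R$ lies in $Z_x$.

Let $\mP_\tau$ be the stack whose $T$-points are the $W$-equivariant $D$-torsors $\mZ$ on $\hat\Sigma_\tau\times T$ together with a $W$-invariant family of $Z_x$-subtorsors
\[
\beta_x\subseteq(\mZ|_{\{x\}\times T})^{W_x},\qquad x\in R.
\]

\begin{theorem}\label{Cameralthm}
There is an isomorphism $\B_\Sigma\mJ_\tau\cong\mP_\tau$. Hence any point of $h_H^{-1}(\tau)$ determines an isomorphism $h_H^{-1}(\tau)\cong\mP_\tau$.
\end{theorem}

\begin{proof}
We argue as in \cite[Section 16]{DG}. The pairs $(\mZ,\beta)$ form an \'etale stack on $\Sigma\times T$, and the trivial pair has automorphism sheaf $\mJ_\tau$. So it suffices to show that every pair is locally trivial.

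Let $\mathcal Y\to\Sigma\times T$ be the scheme of equivariant sections of $\mZ$. It is the fixed locus of $W$ in a Weil restriction, so it is smooth. Its fibres away from the image of $R$ are non-empty. At a geometric point below $x\in R$, the fibre surjects onto $(\mZ_x)^{W_x}$. Indeed, the extensions of a fixed point to the local Artinian fibre of the cover form an affine space, on which the finite group $W_x$ has a fixed point.

Now $\beta_x$ is open and closed in $(\mZ_x)^{W_x}$. So the sections passing through the $\beta_x$ form an open subscheme of $\mathcal Y$, which is smooth and surjective over $\Sigma\times T$. Its \'etale local sections trivialise $(\mZ,\beta)$. The last statement follows from Theorem \ref{Localthm}, as $h_H^{-1}(\tau)$ is the stack of sections of a $\mJ_\tau$-gerbe.
\end{proof}

Forgetting the $\beta_x$ recovers the isogeny of \cite[Theorem 5.31]{Fru}.

\begin{theorem}\label{Surjthm}
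Let $S$ be a Dixmier sheet and $\mL$ any line bundle. Over $\mA^\heartsuit(G;S)$, the maps $h_S$ and $\Ab$ are essentially surjective on $\C$-points.
\end{theorem}

\begin{proof}
Let $\mathcal X$ be $\mB/\Gm$ or $[\fh^{reg}/\bH]$. We must lift a given map $\Sigma\to\mathcal X$ to $[\tS/\bG]$. The pullback of this gerbe to $\Sigma$ is $[T/G]$, where $T=\Sigma\times_{\mathcal X}[\tS/\Gm]$ is a scheme, smooth and surjective over $\Sigma$. The geometric fibres of $T$ are homogeneous under $G$. The generic stabiliser is $L$ or $[L,L]$ in the two cases, so it is connected.

We use the theorem of Steinberg and Springer \cite[Chapter III, Section 2.4]{Ser}: over a perfect field of dimension at most one, every homogeneous space under a connected linear group has a rational point. Applied to $\C(\Sigma)$, it gives a section $s$ of $T$ away from finitely many points.

At each such point $x$, choose a section $s_x$ over the formal disc, using smoothness. Over the punctured disc, the transporter from $s$ to $s_x$ is a torsor under a connected linear group. By the same theorem it has a point $g_x\in G(\C((t)))$. Glue trivial $G$-bundles by the elements $g_x$ \cite{BL}. Then $s$ and the $s_x$ define a section of the associated $T$-bundle over $\Sigma$, which is a section of $[T/G]$.
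\end{proof}

\section{Examples}\label{Examplesscn}

We compute $H^\circ$ for the Dixmier sheets of the classical groups and for two sheets of $E_8$. We then show that Theorem \ref{Surjthm} does not extend to the whole base. In this section $e_0=0$, so that $Q=P$ and $D=L/[L,L]$.

\subsection{Classical groups}

For $G=\GL_n$, write $L=\prod_a(\GL_a)^{l_a}$. For $G=\Sp_n$ or $\SO_n$, write $L=\prod_a(\GL_a)^{l_a}\times G_q$, where $G_q$ is $\Sp_q$ or $\SO_q$ respectively. We take $q\neq2$ in the orthogonal case.

\begin{proposition}\label{Classicalprp}
We have $H^\circ=\prod_aH_{(a)}$. Here $H_{(a)}=\GL_{l_a}$ if $G=\GL_n$, and otherwise $H_{(a)}$ is given by the following table.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$H_{(a)}$ & $G=\Sp_n$ & $G=\SO_n$\\
\hline
$\Sp_{2l_a}$ & $a>q$ & $a<q$\\
$\SO_{2l_a+1}$ & $a\leq q$, $a$ even & $a\geq q$, $a-q$ even\\
$\SO_{2l_a}$ & $a<q$, $a$ odd & $a>q$, $a-q$ odd\\
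\hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
Let $z\in\fz$ and $M=G_z$. If $x$ is a Richardson element of $\fn\cap\Lie(M)$, then $z+x\in V_z\cap S$, and $P_{z+x}=(P\cap M)_x$. So $\Lambda_z$ is the lattice $\Lambda_0$ for the pair $L\leq M$. By Theorem \ref{Imagethm}, the roots are therefore, up to sign, the weights of the basic relative invariants for the Levi subgroups $M$ containing $L$ minimally. Each such $M$ has at most one basic relative invariant.

The determinants $\epsilon_i$ of the general linear factors form a basis of $X^*(D)$. Suppose first that $M$ merges $\GL_a\times\GL_b$ into $\GL_{a+b}$. The nilradical consists of $a\times b$ matrices. There is a non-constant relative invariant only when $a=b$, namely the determinant. This gives the roots $\epsilon_i-\epsilon_j$ between factors of equal size, and also $\epsilon_i+\epsilon_j$ if $G\neq\GL_n$.

Otherwise $M$ merges $\GL_a\times G_q$ into $G_{2a+q}$. The nilradical consists of pairs $(B,C)$, where $B$ is an $a\times q$ matrix and $C$ is an $a\times a$ matrix, symmetric for $\Sp_n$ and skew for $\SO_n$. Let $J$ be the Gram matrix for $G_q$, and put
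\[
\Omega=\begin{pmatrix}C&B\\ \pm B^t&0\end{pmatrix},
\]
with the sign chosen so that $\Omega$ has the same symmetry as $C$. The parabolic subgroup acts on $\Omega$ and on $BJB^t$ by congruence.

In the second row of the table, we get a non-zero relative invariant of weight $\epsilon_i$: the Pfaffian of $BJB^t$ for $\Sp_n$, and the Pfaffian of $\Omega$ for $\SO_n$. It is basic since $\epsilon_i$ is primitive.

In the first row, we get a relative invariant of weight $2\epsilon_i$: $\det\Omega$ for $\Sp_n$, and $\det(BJB^t)$ for $\SO_n$. The former has degree one in $C_{aa}$. The latter restricts to a quadratic form of rank $q-a+1\geq2$ in the last row of $B$, when the other rows are fixed and orthonormal. So neither is a square, and both are basic.

In the third row, \cite[Lemma A.1 (iii)]{Fru} provides an element of the Lie algebra centraliser of a Richardson element on which $d\epsilon_i\neq0$. So there is no further root.
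\end{proof}

For $G=\Sp_4$ this gives $H^\circ=\Sp_2$ when $L=\GL_2$, and $H^\circ=\SO_2$ when $L=\Gm\times\Sp_2$. These agree with \cite[Examples 6.13 and 6.14]{Fru}.

\subsection{Even orbits}

Suppose that $P$ is the Jacobson-Morozov parabolic of an even nilpotent element $e$. Then $G_e\leq P$, so $\hS_0=\Ad(G)e$. Hence $F=1$ and $W_S=N_G(L)/L$, and $H$ is connected.

\begin{example}
In $E_8$, the orbits $D_4$ and $E_6$ are even, and the corresponding Levi subgroups have types $E_6$ and $D_4$ \cite[Section 8.4]{CM}. Their relative Weyl groups have types $G_2$ and $F_4$ \cite{How}. A root datum of rank $2$ or $4$ with one of these Weyl groups is unique up to isomorphism, so $H=G_2$ and $H=F_4$ respectively. The first of these sheets is not of classical reduction type.
\end{example}

\begin{example}\label{Spinexm}
Let $G=\mathrm{Spin}_9$, and let $e$ be the even nilpotent element with Jordan type $(5,3,1)$. The group $N$ is the preimage of the subgroup $(\Z/2)^2\leq\SO_9$ of sign changes on the three Jordan blocks. The blocks have odd dimension, so their volume elements in the Clifford algebra anticommute. Hence $N$ is non-abelian of order $8$, with commutator subgroup $\{\pm1\}$.

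Every equivariant line bundle on the open orbit $P/G_e\subset\fn$ extends to $\fn$, and so comes from a character of $P$. Thus every character of $G_e$ extends to $P$. It follows that $\nu:N\to Z$ is the abelianisation, and $Z=(\Z/2)^2$.

Take $\mL=K$ and $\tau=0$, and use the point of $h_S^{-1}(0)$ given by Theorem \ref{Globalthm} (ii). The fibres of $h_S$ and $h_H$ classify torsors under twists of $N\ltimes R_u(G_e)$ and of the product of $Z$ with a vector group. On component groups, $\Ab$ induces the map $H^1(\Sigma,N)\to H^1(\Sigma,Z)$, and every $Z$-torsor arises from a point of $h_H^{-1}(0)$.

Let $a_i,b_i$ be standard generators of $\pi_1(\Sigma)$. Send $a_1,b_1$ to a basis of $Z$, and the other generators to $1$. For any lifts of these images to $N$, we have $\prod_i[a_i,b_i]=-1$. So this $Z$-torsor does not lift, and $\Ab$ is not surjective over $\tau=0$.
\end{example}

\end{document}
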